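\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\SSS}{\mathbb S}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cre}{\mathrm{cr}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}

\title{On the homotopy groups of finite subset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\exp_k X$, $k\ge 3$, be the space of non-empty subsets with at most $k$ points in an $m$-connected cell complex $X$. Mostovoy and Sadykov proved that its homotopy groups vanish up to degree $k+m-2$. We compute them up to degree $k+2m-2$: they are the values on $X$ of an explicit homology theory made of symmetric powers of the sphere spectrum. We find the exact range in which this description holds, prove an optimal Blakers--Massey theorem for $\exp_k$, and describe the layers of its stable Taylor tower.
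\end{abstract}
\maketitle

\section{Introduction and the statement of the results}

For a topological space $X$, let $\exp_kX$ be the set of non-empty subsets of $X$ with at most $k$ elements, topologized as a quotient of $X^k$. These finite subset spaces go back to Borsuk and Ulam \cite{BU}. When $X$ is connected, their union over all $k$ is weakly contractible, and this is the basis of their use in geometry \cite{BD}. Part of this property survives for finite $k$. Confirming a conjecture of Tuffley \cite{T2}, Mostovoy and Sadykov \cite{MS} showed that $\pi_i(\exp_kX)=0$ for $i\le k+m-2$ if $X$ is an $m$-connected cell complex. Here we compute the homotopy groups in the next $m$ degrees. We also extend the connectivity estimate, in optimal form, from spaces to maps and to cubical diagrams.

Throughout, $k\ge3$, $m\ge0$, and spaces are pointed. Write $\SP^jX=X^j/\fS_j$ for the symmetric product, and let $\Sp^j$ be the spectrum formed by the spaces $\SP^jS^n$. Thus $\Sp^0=*$, and $\Sp^1=\SSS$ is the sphere spectrum. Adding the base point gives inclusions $\Sp^{j-1}\subset\Sp^j$. Set
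\[
E_k=\big(\Sp^k/\Sp^{\lfloor (k-1)/2\rfloor}\big)\vee\big(\Sp^{k-1}/\Sp^{\lfloor k/2\rfloor}\big).
\]

\begin{theorem}\label{main}
If $X$ is an $m$-connected cell complex, there is a natural homomorphism
\[
\pi_i(\exp_kX)\longrightarrow\pi_i(E_k\wedge X)
\]
which is bijective for $i\le k+2m-2$ and surjective for $i=k+2m-1$.
\end{theorem}

The spectrum $E_k$ has no homotopy below degree $k-2$, so Theorem~\ref{main} contains the theorem of Mostovoy and Sadykov. Its first homotopy group gives the following.

\begin{corollary}\label{first}
Let $q=p^a$ be the least prime power with $q\ge k/2$, and let $X$ be an $m$-connected cell complex with $m>2q-k$. Then $\exp_kX$ is $(m+2q-2)$-connected and
\[
\pi_{m+2q-1}(\exp_kX)\cong H_{m+1}(X)\otimes(\Z/p)^{\nu},
\]
where $\nu=1$ if $q=k/2$ and $\nu=2$ otherwise.
\end{corollary}

The optimal ranges depend on the arithmetic of $k$. A \emph{pattern} of length $s$ consists of powers $1\le q_1\le\dots\le q_s$ of a single prime and a subset $J\subset\{2,\dots,s\}$ such that
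\[
0\le k-\sum_{j=1}^sq_j-\sum_{j\in J}q_j\le q_1 .
\]
Its \emph{degree} is $|J|+\sum_{j=1}^s(m+2q_j-1)$. For $1\le r\le k$, let $\beta_r=\beta_r(k,m)$ be the least degree of a pattern of length at least $r$. We shall see that
\begin{equation}\label{bounds}
k-1+rm\ \le\ \beta_r\ \le\ 2k-3+rm .
\end{equation}

Let $Y$ be a union of subcomplexes $Y_1,\dots,Y_r$, all containing a subcomplex $X$, with $Y_i\cap Y_j=X$ for $i\ne j$. For $I\subset\{1,\dots,r\}$ put $Y_I=X\cup\bigcup_{i\in I}Y_i$. Recall that a cube of spaces is \emph{$c$-cartesian} if the map from its initial vertex to the homotopy limit of the other vertices is $c$-connected; \emph{$c$-cocartesian} cubes are defined dually.

\begin{theorem}\label{sharp}
Let $X$ be an $m$-connected cell complex.
\begin{itemize}
\item[(a)] The homomorphism of Theorem~\ref{main} is bijective for $i<\beta_2$ and surjective for $i=\beta_2$.
\item[(b)] Let $1\le r\le k$ and let each pair $(Y_i,X)$ be $n_i$-connected, with $n_i\ge\max(m,1)$. Then the cube $I\mapsto\exp_kY_I$ is $\big(\beta_r-r+\sum_i(n_i-m)\big)$-cartesian.
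\end{itemize}
Both statements are optimal for all values of the parameters. For suitable bouquets of spheres, the homomorphism in {\rm(a)} is not injective in degree $\beta_2$, and the number in {\rm(b)} cannot be increased.
\end{theorem}

By \eqref{bounds}, the cube in (b) is always $\big(k-1+\sum(n_i-1)\big)$-cartesian. This exceeds by $k-2$ the Blakers--Massey estimate for the cube $I\mapsto Y_I$ itself. In particular, for $n\ge\max(m,1)$, \emph{the functor $\exp_k$ takes $n$-connected maps of $m$-connected complexes to $(n+k-2)$-connected maps}. The theorem of \cite{MS} is the case of the map $X\to*$.

Both theorems follow from a description of the suspension spectrum of $\exp_kX$ which holds in all degrees. Put $T_q=\Sp^q/\Sp^{q-1}$. Let $\mathbf T$ be the sequence of spectra $\mathbf T_0\to\mathbf T_1\to\cdots$ with $\mathbf T_j=\bigvee_{j/2<q\le j}T_q$, in which each map is the identity on the common summands and is trivial on the others. The group $\fS_s$ acts on
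\[
W_s(k)=\hocolim_{j_1+\dots+j_s\le k}\ \mathbf T_{j_1}\wedge\dots\wedge\mathbf T_{j_s}.
\]

\begin{theorem}\label{tower}
For any cell complex $X$ there is a natural tower $\Sigma^\infty\exp_kX=F_k\to\dots\to F_1\to F_0=*$ in which the fibre of $F_s\to F_{s-1}$ is $(\partial_s\wedge X^{\wedge s})_{h\fS_s}$. Here $\partial_1\simeq E_k$, and for every $s$ there is a cofibre sequence of spectra with $\fS_s$-action
\[
W_s(k-1)\longrightarrow\partial_s\longrightarrow W_s(k)
\]
which splits in homology. Non-equivariantly, for every $l\ge0$,
\begin{equation}\label{wedge}
W_s(l)\simeq\bigvee\Sigma^{|J|}\,T_{q_1}\wedge\dots\wedge T_{q_s}.
\end{equation}
The wedge is over all $s$-tuples of positive integers $q_j$ and all subsets $J\subset\{1,\dots,s\}$, not containing the first index at which $q_j$ is least, such that $0\le l-\sum_jq_j-\sum_{j\in J}q_j<\min_j q_j$.
\end{theorem}

Before \cite{MS}, the vanishing range was known for $m\le1$ (Tuffley \cite{T2}), for $k=3$ (Kallel and Sjerve \cite{KS}), for $k=4$ (Taamallah \cite{Ta}) and rationally for $k=3,4$ (F\'elix and Tanr\'e \cite{FT}). Mostovoy \cite{M} has recently found the rational homology of $\exp_kS^d$, and its integral homology in the top $d$ degrees. The closest precedent for our formulas is in \cite{KS}: for a suspension $X$, the subspace of $\exp_3X$ formed by the sets containing the base point is homotopy equivalent to $\SP^2X/X$.

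Several of our tools are borrowed. The cofibration \eqref{cof} is used in \cite{M}, and Lemma~\ref{null} is a stable form of an argument of Handel \cite{H}. Lemma~\ref{stable} deforms the presentation of compactified configuration spaces by symmetric products given by Randal-Williams \cite{RW}, who builds on work of Arnol'd, Segal and Banerjee. Towers whose layers are extended powers of a linear term are familiar from commutative ring spectra; see Kuhn \cite{Ku}.

\section{The proofs}

\subsection{Conventions and quoted results}
Products of cell complexes carry the compactly generated topology. Since $\exp_k$ commutes with geometric realization \cite[\S3]{MS}, we may work with pointed simplicial sets. All our functors are obtained by applying, in each simplicial degree, a functor on pointed sets that preserves the point and filtered colimits. Such a functor preserves weak equivalences \cite[\S4]{BF}. Its value on $S^n$ is $(n-1)$-connected, because $\Delta^n/\partial\Delta^n$ is a point in simplicial degrees below $n$. The space $\exp_kX$ is simply connected for connected $X$ and $k\ge3$; see \cite[Theorem~1]{T2} or \cite[Corollary~2.2]{KS}.

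We say that a spectrum \emph{begins in degree $b$} if its first non-zero homotopy group is $\pi_b$. For spectra bounded below, this can be read off from the integral homology.

For a functor $G$ as above, the cross effect $\cre_sG(X_1,\dots,X_s)$ is the total cofibre of the cube $I\mapsto G(\bigvee_{i\in I}X_i)$. The spectrum $\Sigma^\infty G(X_1\vee\dots\vee X_s)$ splits naturally as the wedge of the suspension spectra of the cross effects of all non-empty subfamilies of the $X_i$. The $s$-th derivative is the spectrum with $\fS_s$-action
\[
\partial_sG=\hocolim_n\ (S^{-n})^{\wedge s}\wedge\cre_sG(S^n,\dots,S^n).
\]
For instance, $\partial_1\SP^j=\Sp^j$. We use the following three results.

\smallskip
(A) (Goodwillie \cite{G3}.) Suppose that $\Sigma^\infty G$ takes all cubes $I\mapsto Y_I$ of dimension $k+1$ to homotopy cocartesian cubes. Then there is a natural tower $\Sigma^\infty G(X)=F_k\to\dots\to F_0=*$ whose $s$-th fibre is $(\partial_sG\wedge X^{\wedge s})_{h\fS_s}$.

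\smallskip
(B) (Goodwillie \cite[Theorems 2.5 and 2.6]{G2}.) Let $\mathcal X$ be an $r$-cube of spaces. Let numbers $c(I)$ be given for the non-empty $I\subset\{1,\dots,r\}$, with $c(I)\le c(I')$ for $I\subset I'$. Let $c$ be the minimum of $\sum_\alpha c(I_\alpha)$ over all partitions $\{I_\alpha\}$ of $\{1,\dots,r\}$.
\begin{itemize}
\item[(B1)] If each face $K\mapsto\mathcal X(K)$, $K\subset I$, is $c(I)$-cocartesian, then $\mathcal X$ is $(c+1-r)$-cartesian.
\item[(B2)] If each face $K\mapsto\mathcal X(K\cup I^c)$, $K\subset I$, is $c(I)$-cartesian, then $\mathcal X$ is $(c+r-1)$-cocartesian.
\end{itemize}

\smallskip
(C) (Nakaoka \cite{N}; see also \cite{MP}.) For $q>1$ the spectrum $T_q$ is contractible unless $q$ is a power of a prime $p$. In that case its integral homology groups are finite $p$-groups, and the first non-zero one is $H_{2q-2}(T_q)=\Z/p$.

\smallskip
It follows from (C) that
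\begin{equation}\label{primary}
\Sp^j/\Sp^i\simeq\bigvee_{i<q\le j}T_q\qquad\text{for } 1\le i\le j\le 2i+1 .
\end{equation}
Indeed, the left-hand side has finite homology groups, so it is the wedge of its localizations at the primes, and the interval $(i,j]$ contains at most one power of each prime.

\subsection{The stable homology}
Let $B_jX\subset\exp_{j+1}X$ consist of the sets that contain the base point, and let $N_jX=\exp_jX/B_{j-1}X$. Both $B_0X$ and $N_0X$ are points. We have inclusions $B_j\subset B_{j+1}$ and $N_j\subset N_{j+1}$, and a cofibration
\begin{equation}\label{cof}
B_{k-1}X\longrightarrow\exp_kX\longrightarrow N_kX .
\end{equation}

\begin{lemma}\label{null}
The maps $\partial_1B_j\to\partial_1B_{2j}$ and $\partial_1N_j\to\partial_1N_{2j}$ are null-homotopic.
\end{lemma}
\begin{proof}
The smash product of two of our functors takes $S^n$ to a $(2n-1)$-connected space, so its first derivative is trivial. The inclusion $N_j\subset N_{2j}$ is the diagonal $N_j\to N_j\wedge N_j$ followed by the union of sets, which proves the second claim. The inclusion $\iota\colon B_j\to B_{2j}$ is the diagonal $B_j\to B_j\times B_j$ followed by the union. We have $\partial_1(B_j\times B_j)\simeq\partial_1B_j\vee\partial_1B_j$, and the union restricts to $\iota$ on each summand. Hence $\partial_1\iota\simeq2\,\partial_1\iota$, and $\partial_1\iota$ is null.
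\end{proof}

We now describe the chains on these spaces. For a pointed set $X$, consider the ring
\[
U(X)=\Z[t,\ z_x : x\in X]\big/(z_x^2-tz_x),
\]
graded by giving \emph{weight} one to each generator. It has a basis of monomials $t^iz_\Lambda$, where $\Lambda\subset X$ is finite and $z_\Lambda=\prod_{x\in\Lambda}z_x$. A map $f$ sends $z_\Lambda$ to $t^{|\Lambda|-|f\Lambda|}z_{f\Lambda}$. So the part of weight $j$ is naturally the free abelian group on $\exp_jX\sqcup\{\emptyset\}$. Write $z=z_*$ and
\[
R=U(*)=\Z[t,z]/(z^2-tz),\qquad\widetilde U(X)=\ker\big(U(X)\to R\big).
\]
For simplicial $X$, the weight $j$ part $\widetilde U_j$ is the reduced chain complex of $\exp_jX$, and the inclusion $\exp_jX\subset\exp_{j+1}X$ is multiplication by $t$. The reduced chains of $B_{j-1}X$ form the subcomplex $z\widetilde U_{j-1}$.

Change the variables to $v_x=z_x-z$ and $u=t-2z$. Then $v_*=0$, and modulo $z^2-tz$ we have $z_x^2-tz_x=v_x^2-uv_x$. Let $V$ be the free abelian group on the $v_x$ with $x\ne*$, and set
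\[
P=\Z[u]\otimes\Sym V,\qquad \fa=(v_x^2-uv_x : x\in X)\subset P,\qquad A=P/\fa .
\]
Let $\widetilde P$ and $\widetilde A$ be the ideals generated by $V$. The ring $R=\Z[u,z]/(z^2+uz)$ is a free $\Z[u]$-module with basis $1,z$. Therefore, naturally in $X$,
\begin{equation}\label{split}
\widetilde U=R\otimes_{\Z[u]}\widetilde A=\widetilde A\oplus z\widetilde A,\qquad z\widetilde A=z\widetilde U .
\end{equation}
Thus \eqref{cof} splits naturally on the level of chains. Moreover, $\widetilde A_j$ is identified with the reduced chains of $N_jX$ and, through multiplication by $z$, with those of $B_jX$. The inclusions $N_j\subset N_{j+1}$ and $B_j\subset B_{j+1}$ correspond to multiplication by $u$ and by $-u$, respectively.

Similarly, the chains of $\SP^jX$ are the part of weight $j$ in $\Z[z_x : x\in X]=\Z[z]\otimes\Sym V$. Adding the base point is multiplication by $z$, and the map $\SP^jX\to\exp_jX$ that forgets multiplicities is induced by the evident ring homomorphism to $U(X)$. In particular, $\Sym^qV$ is the reduced chain complex of $\SP^qX/\SP^{q-1}X$, and we obtain Steenrod's splitting
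\begin{equation}\label{steenrod}
H_*(\Sp^j)=\bigoplus_{q=1}^jz^{j-q}H_*(T_q).
\end{equation}

For a functor $M$ from pointed sets to abelian groups with $M(*)=0$, let $h_i(M)=\colim_nH_{i+n}(M(S^n))$, as in \cite{DP}. If $M$ is the functor of reduced chains on $G$, then $h_*(M)=H_*(\partial_1G)$. Short exact sequences of functors give long exact sequences for $h_*$. If $M$ and $M'$ take free values, then $h_*(M\otimes M')=0$, since $M(S^n)\otimes M'(S^n)$ has no homology below degree $2n$.

\begin{lemma}\label{stable}
The projection $\widetilde P\to\widetilde A$ induces an isomorphism of $\Z[u]$-modules
\[
\bigoplus_{q\ge1}\Z[u]/(u^q)\otimes H_*(T_q)\cong h_*(\widetilde A),
\]
in which $H_*(T_q)$ has weight $q$.
\end{lemma}
\begin{proof}
Let $\phi\colon P\to P$ be the homomorphism of $\Z[u]$-algebras with $\phi(v_x)=v_x^2-uv_x$. It is injective and natural in $X$, and $P$ is a free $\phi(P)$-module on the square-free monomials in the $v_x$. Consequently, $a\otimes w\mapsto a\,\phi(w)$ is a natural isomorphism $A\otimes\Sym^jV\to\fa^j/\fa^{j+1}$. As $A=\Z[u]\oplus\widetilde A$, the powers of $\fa$ induce on $\fa/\phi(\widetilde P)$ a filtration with quotients $\widetilde A\otimes\Sym^jV$, $j\ge1$. This filtration is finite in each weight, and $h_*$ vanishes on its quotients. Hence $\phi\colon\widetilde P\to\fa$ is an isomorphism on $h_*$, and there is a long exact sequence
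\[
\cdots\longrightarrow h_i(\widetilde P)\xrightarrow{\ \phi_*\ }h_i(\widetilde P)\longrightarrow h_i(\widetilde A)\longrightarrow\cdots,\qquad h_*(\widetilde P)=\bigoplus_{q\ge1}\Z[u]\otimes H_*(T_q).
\]
For a monomial $w=v_{x_1}\cdots v_{x_q}$ and $K\subset\{1,\dots,q\}$, put $w_K=\prod_{i\in K}v_{x_i}$. Then
\[
\phi(w)=\sum_{l=0}^q(-u)^{q-l}\sum_{|K|=l}w_Kw .
\]
The $l$-th term factors through the natural map $\Sym^qV\to\Sym^lV\otimes\Sym^qV$ given by $w\mapsto\sum_{|K|=l}w_K\otimes w$. For $l\ge1$ it therefore vanishes on $h_*$. So $\phi_*$ is multiplication by $(-u)^q$ on $\Z[u]\otimes H_*(T_q)$. It is injective, and its cokernel is as stated.
\end{proof}

\subsection{Proof of Theorem~\ref{tower}}
Consider a cube $I\mapsto Y_I$ of dimension $k+1$. We have $\exp_kY_I\cap\exp_kY_{I'}=\exp_kY_{I\cap I'}$. A set of at most $k$ elements cannot meet all the $k+1$ sets $Y_i\setminus X$, so the subcomplexes $\exp_kY_I$ with $I$ proper cover $\exp_kY$. Hence the cube $I\mapsto\exp_kY_I$ is homotopy cocartesian, and (A) provides the tower, with $\partial_s=\partial_s\exp_k$. It remains to identify these spectra.

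We shall use the following observation.

\smallskip
$(*)$ \emph{If $g\colon\Sp^q\to Z$ is null on $\Sp^{\lfloor q/2\rfloor}$, then some map $T_q\to Z$ induces in homology the restriction of $g_*$ to the summand $H_*(T_q)$ of \eqref{steenrod}.}
\smallskip

For $q=1$, take $g$ itself. For $q>1$, factor $g$ through $\Sp^q/\Sp^{\lfloor q/2\rfloor}$ and restrict to the wedge summand $T_q$ of \eqref{primary}. This has the required effect, since the homology of the quotient is the sum of the terms of \eqref{steenrod} with index greater than $q/2$, and these are its primary components.

\medskip
\emph{The first derivative.} By \eqref{split} and Lemma~\ref{stable},
\[
H_*(\partial_1)=\bigoplus_{q\ge1}(R/u^qR)_{k-q}\otimes H_*(T_q).
\]
For $i\ge1$ the group $R_i$ has the basis $t^i,z^i$. Also $u^q=t^q+((-1)^q-1)z^q$ and $zu^q=(-1)^qz^{q+1}$. Hence $(R/u^qR)_i$ has the basis $z^i$ for $i=0$ and $i=q$, has the basis $z^i,t^i$ for $0<i<q$, and vanishes for $i>q$. This gives
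\begin{equation}\label{HE}
H_*(\partial_1)=\bigoplus_{k/2\le q\le k}z^{k-q}H_*(T_q)\ \oplus\bigoplus_{k/2<q<k}t^{k-q}H_*(T_q).
\end{equation}

Let $j=\lfloor(k-1)/2\rfloor$. The restriction of $\SP^k\to\exp_k$ to $\SP^j$ factors through $B_j\subset B_{2j}\subset\exp_k$, so it is null on first derivatives by Lemma~\ref{null}. We obtain a map $\Sp^k/\Sp^j\to\partial_1$. By \eqref{steenrod}, it takes the homology of its source isomorphically onto the first sum in \eqref{HE}.

Now let $k/2<q<k$, and consider $\SP^q\to\exp_q\subset\exp_k$. Its restriction to $\SP^{\lfloor q/2\rfloor}$ factors through $B_{\lfloor q/2\rfloor}\subset B_q\subset\exp_k$, so it is null on first derivatives. By $(*)$ we obtain a map $T_q\to\partial_1$ that takes $H_*(T_q)$ isomorphically onto $t^{k-q}H_*(T_q)$.

Together these maps form a homology isomorphism of connective spectra, and hence an equivalence,
\[
\Sp^k/\Sp^{j}\ \vee\bigvee_{k/2<q<k}T_q\longrightarrow\partial_1 .
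\]
By \eqref{primary}, its source is $E_k$.

\medskip
\emph{The sequences $\mathbf B=(\partial_1B_j)_j$ and $\mathbf N=(\partial_1N_j)_j$.} For a spectrum $C$, let $C[a,b)$ be the sequence which is $C$, with identity maps, in the positions $a\le j<b$, and is trivial elsewhere. It is the cofibre of $C[b,\infty)\to C[a,\infty)$. So, for any sequence $Z$,
\begin{equation}\label{maps}
\mathrm{Map}\big(C[a,b),Z\big)\simeq\mathrm{hofib}\big(\mathrm{Map}(C,Z_a)\to\mathrm{Map}(C,Z_b)\big).
\end{equation}
In this notation $\mathbf T=\bigvee_qT_q[q,2q)$.

The map $\SP^q/\SP^{q-1}\to N_q$ gives $T_q\to\mathbf N_q$. The map $\SP^q\to B_q$, which forgets multiplicities and adds the base point, takes $\SP^{\lfloor q/2\rfloor}$ into $B_{\lfloor q/2\rfloor}$. By Lemma~\ref{null} and $(*)$ it gives $T_q\to\mathbf B_q$. In homology, both maps are the inclusion of $H_*(T_q)$ into $h_*(\widetilde A_q)$ from Lemma~\ref{stable}. By Lemma~\ref{null} and \eqref{maps}, they extend to maps of sequences defined on $T_q[q,2q)$. By Lemma~\ref{stable}, the resulting maps $\mathbf T\to\mathbf N$ and $\mathbf T\to\mathbf B$ are homology isomorphisms in each position. Thus
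\begin{equation}\label{BTN}
\mathbf B\simeq\mathbf T\simeq\mathbf N .
\end{equation}

\medskip
\emph{The higher derivatives.} A finite subset of $X_1\vee\dots\vee X_s$ is determined by its intersections with the $X_i$. Hence
\[
\cre_sB_l(X_1,\dots,X_s)=\bigcup_{j_1+\dots+j_s\le l}B_{j_1}X_1\wedge\dots\wedge B_{j_s}X_s ,
\]
and the same formula holds for $N$. For each simplex of this union other than the base point, the multi-indices of the terms containing it have a least element. The union is therefore a homotopy colimit. Stabilization commutes with homotopy colimits and with smash products in separate variables, so \eqref{BTN} gives equivariant equivalences
\[
\partial_sB_l\simeq W_s(l)\simeq\partial_sN_l .
\]
Applying $\partial_s$ to \eqref{cof} yields the required cofibre sequence. It splits in homology by \eqref{split}.

Finally, $W_s(l)$ is the $l$-th term of $\mathbf T^{\otimes s}$ for the convolution product $(Z\otimes Z')_l=\hocolim_{i+j\le l}Z_i\wedge Z'_j$. This product preserves colimits in each variable, and multiplication by $\SSS[a,\infty)$ shifts a sequence by $a$ positions. So $\SSS[a,a+q)\otimes\SSS[q',2q')$ is the cofibre of a map
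\[
\SSS[a+2q',\,a+2q'+q)\longrightarrow\SSS[a+q',\,a+q'+q).
\]
If $q\le q'$, the target is trivial from position $a+2q'$ on, and the map is null by \eqref{maps}. By induction, when $q_1$ is the least of the $q_j$,
\[
\bigotimes_{j=1}^s\SSS[q_j,2q_j)\simeq\bigvee_{J\subset\{2,\dots,s\}}\Sigma^{|J|}\,\SSS[w_J,w_J+q_1),\qquad w_J=\sum_{j=1}^sq_j+\sum_{j\in J}q_j .
\]
Smashing with $T_{q_1}\wedge\dots\wedge T_{q_s}$ and summing over all tuples gives \eqref{wedge}. \qed

\subsection{The connectivity estimates}
Let $d_s$ be the least degree of a pattern of length $s$, so that $\beta_r=\min_{r\le s\le k}d_s$.

\begin{lemma}\label{numbers}
For $1\le s\le k$, patterns of length $s$ exist, and $k-1\le d_s-sm\le2k-3$. The spectrum $\partial_s$ begins in degree $d_s-s(m+1)$.
\end{lemma}
\begin{proof}
For any pattern, the degree minus $sm$ equals
\[
(2q_1-1)+\sum_{j\in J}2q_j+\sum_{j\notin J,\ j>1}(2q_j-1)\ \ge\ w_J+q_1-1\ \ge\ k-1 .
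\]
For the upper bound, let $q$ be the least power of two, possibly $1$, with $2sq\ge k$. Then $sq\le k$, and $sq<k$ if $q>1$. Take all $q_j=q$. As $|J|$ runs from $0$ to $s-1$, the intervals $[w_J,w_J+q]$ cover $[sq,2sq]$, so some $J$ gives a pattern. Its degree minus $sm$ is $s(2q-1)+|J|$. For $q>1$ this is at most $2sq-1\le2k-3$. For $q=1$ it is $w_J\le k\le2k-3$.

By (C), the spectrum $T_{q_1}\wedge\dots\wedge T_{q_s}$ is contractible unless all the $q_j$ are powers of one prime, and then it begins in degree $\sum(2q_j-2)$. The homology of $\partial_s$ is that of $W_s(k-1)\vee W_s(k)$. By \eqref{wedge}, the non-trivial summands of this spectrum are, up to the order of the factors, those indexed by the patterns of length $s$. The last claim follows.
\end{proof}

The inequalities \eqref{bounds} are an immediate consequence.

\begin{lemma}\label{cofibre}
Let $1\le r\le k$, let $n_1,\dots,n_r\ge m$, and put $\gamma=\beta_r+\sum_i(n_i-m)$.
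\begin{itemize}
\item[(i)] Suppose that $\widetilde H_j(X)=0$ for $j\le m$ and that $H_j(Y_i,X)=0$ for $j\le n_i$. Then the total cofibre of the cube $I\mapsto\Sigma^\infty\exp_kY_I$ has no homotopy below degree $\gamma$.
\item[(ii)] Let $s\ge r$ be the largest integer with $d_s=\beta_r$. Put $X_i=S^{n_i+1}$ for $i\le r$ and $X_i=S^{m+1}$ for $r<i\le s$. Then $\Sigma^\infty\cre_s\exp_k(X_1,\dots,X_s)$ begins in degree $\gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By Theorem~\ref{tower}, the total cofibre has a finite tower with layers $(\partial_l\wedge C_l)_{h\fS_l}$, where $C_l$ is the total cofibre of $I\mapsto Y_I^{\wedge l}$. Filter $C_l$ by the number of coordinates outside $X$. The quotients are wedges of smash products of $l$ factors, taken from $X,Y_1/X,\dots,Y_r/X$, in which every $Y_i/X$ occurs. So $C_l$ is trivial for $l<r$. For $l\ge r$ it has no reduced homology below degree $l(m+1)+\sum(n_i-m)$. Homotopy orbits preserve connectivity, so by Lemma~\ref{numbers} the $l$-th layer has no homotopy below degree $d_l+\sum(n_i-m)\ge\gamma$.

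(ii) Apply the same analysis to the $s$-cube $I\mapsto\bigvee_{i\in I}X_i$. The layers with $l<s$ are trivial. The $s$-th layer is $\partial_s\wedge X_1\wedge\dots\wedge X_s$, which begins in degree exactly $\gamma$. The layers with $l>s$ have no homotopy in degrees $\le\gamma$, because $d_l>\beta_r$. Hence the cross effect has the same homotopy groups as the $s$-th layer in degrees $\le\gamma$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{sharp}(a)]
The homomorphism is the composite
\[
\pi_i(\exp_kX)\longrightarrow\pi_i(\Sigma^\infty\exp_kX)\longrightarrow\pi_i(F_1)=\pi_i(E_k\wedge X).
\]
By Lemma~\ref{numbers}, the $s$-th layer of the tower has no homotopy below degree $d_s$. So the simply connected space $\exp_kX$ is $(\beta_1-1)$-connected, and in particular $(k+m-2)$-connected. By the Freudenthal theorem, the first arrow is bijective for $i<2k+2m-3$ and surjective for $i=2k+2m-3$. The fibre of $F_k\to F_1$ has no homotopy below degree $\beta_2$, so the second arrow is bijective for $i<\beta_2$ and surjective for $i=\beta_2$. Since $k+2m-1\le\beta_2\le2k+2m-3$, both statements follow.

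For optimality, use Lemma~\ref{cofibre}(ii) with $r=2$ and $n_1=n_2=m$, and let $X=X_1\vee\dots\vee X_s$. The cross effect contributes a non-zero summand to $\pi_{\beta_2}(\Sigma^\infty\exp_kX)$. This summand maps to zero in $\pi_{\beta_2}(E_k\wedge X)$, since the $s$-th cross effect of $E_k\wedge(-)$ is trivial for $s\ge2$. The first arrow is surjective in this degree, so the composite is not injective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{first}]
There is a power of two in $[k/2,k)$, so $2\le q<k$. By \eqref{HE} and (C), the spectrum $E_k$ begins in degree $2q-2$, with the group $(\Z/p)^\nu$. Hence $E_k\wedge X$ has no homotopy below degree $m+2q-1$, and its homotopy group in that degree is $H_{m+1}(X)\otimes(\Z/p)^\nu$. The hypothesis on $m$ says that $m+2q-1\le k+2m-2$, so Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(b)]
For non-empty $I$ put
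\[
c(I)=\beta_{|I|}-1+\sum_{i\in I}(n_i-m).
\]
These numbers do not decrease as $I$ grows. All the spaces $\exp_kY_K$ are simply connected, and so is the homotopy colimit of those with $K\subsetneq I$. By Lemma~\ref{cofibre}(i) and the relative Hurewicz theorem, the face $K\mapsto\exp_kY_K$, $K\subset I$, is $c(I)$-cocartesian. For a partition of $\{1,\dots,r\}$ into at least two blocks, \eqref{bounds} gives
\[
\sum_\alpha(\beta_{|I_\alpha|}-1)\ \ge\ 2(k-2)+rm\ \ge\ \beta_r-1 .
\]
So the minimum in (B1) is attained at the partition with one block. The cube is therefore $(\gamma-r)$-cartesian, where $\gamma=\beta_r+\sum(n_i-m)$, as claimed.

For optimality, take $X_1,\dots,X_s$ as in Lemma~\ref{cofibre}(ii). Put $X=X_{r+1}\vee\dots\vee X_s$, which is a point if $s=r$, and $Y_i=X\vee X_i$. The total cofibre of $I\mapsto\Sigma^\infty\exp_kY_I$ contains the cross effect of that lemma as a wedge summand. Hence the cube $I\mapsto\exp_kY_I$ is not $\gamma$-cocartesian.

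Suppose that it were $(\gamma-r+1)$-cartesian. By what we have proved, its proper faces $K\mapsto\exp_kY_{K\cup I^c}$, $K\subset I$, are $c'(I)$-cartesian, where $c'(I)=k-1+\sum_{i\in I}(n_i-1)$. Set $c'(\{1,\dots,r\})=\gamma-r+1$. The numbers $c'(I)$ do not decrease as $I$ grows, by \eqref{bounds} and because $n_i\ge1$. In (B2), the partition with one block gives $\gamma$. Any other partition gives at least
\[
r-1+2(k-1)+\sum_i(n_i-1)=2k-3+\sum_in_i\ \ge\ \gamma .
\]
So the cube would be $\gamma$-cocartesian, a contradiction.
\end{proof}

\section{Some remarks}

The spectra $T_q$ are well understood. In particular, $T_2\simeq\Sigma^\infty\Sigma\,\mathbb{RP}^\infty$ \cite{JTTW}, and $T_p$ is the localization at $p$ of $\Sigma^\infty\Sigma B\fS_p$ \cite{MP}. Since $E_3\simeq T_2\vee T_2\vee T_3$, Theorem~\ref{main} gives
\[
\pi_{d+j}(\exp_3S^d)\cong\pi^s_{j-1}(\mathbb{RP}^\infty)\oplus\pi^s_{j-1}(\mathbb{RP}^\infty)\oplus\pi^s_{j-1}(B\fS_3)_{(3)}\qquad\text{for } j\le d-1 .
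\]
For $d\ge5$, the first three non-zero homotopy groups of $\exp_3S^d$ thus lie in degrees $d+2$, $d+3$ and $d+4$. They are $(\Z/2)^2$, $(\Z/2)^2$ and $\Z/8\oplus\Z/24$.

\medskip

The proofs use the connectivity hypotheses only through homology. Theorems~\ref{main} and \ref{sharp} remain true for connected complexes with $\widetilde H_j(X)=0$ for $j\le m$ and $H_j(Y_i,X)=0$ for $j\le n_i$, whatever their fundamental groups.

\medskip

Above degree $\beta_2$, Theorem~\ref{tower} gives a spectral sequence with $k$ columns, starting from the groups $\pi_*(\partial_s\wedge X^{\wedge s})_{h\fS_s}$. It converges to the stable homotopy groups of $\exp_kX$, which agree with $\pi_i(\exp_kX)$ for $i\le2\beta_1-2$, and in particular for $i\le2(k+m-2)$. For the space $B_kX$ of based subsets the same argument applies, and the derivatives are exactly the spectra $W_s(k)$. For $\exp_k$ itself we have resolved the extension of $W_s(k)$ by $W_s(k-1)$ only when $s=1$, and we have not computed the differentials. In particular, the exact connectivity of $\exp_kX$ for an individual complex $X$ is determined here only when the first non-zero homotopy group of $E_k\wedge X$ lies below degree $\beta_2$.

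\end{document}
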